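# Approximation Schemes for Maximum Two-Page Subgraphs with a Fixed Vertex Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a two-page book embedding the vertices of a graph lie on a line, the spine, and each edge is drawn above or below it without crossings. If the vertex order is prescribed, it is NP-hard to find a largest set of edges that can be drawn this way. This is the maximum bipartite induced subgraph problem for circle graphs, and its best known approximation ratio has been $3/4$ for more than thirty years. We give a polynomial-time approximation scheme (PTAS), also for weighted edges. The algorithm is a dynamic program over unions of boundedly many intervals. Its analysis rests on a structural theorem: from any two-page embedding one can delete an $\varepsilon$-fraction of the edge weight, without touching the spine, so that the spine and the remaining edges have treewidth bounded in terms of $\varepsilon$. The same theorem yields a PTAS for the longest arc-preserving common subsequence of two strings with nested arcs, for which the best known ratio was $1/2$.

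## 1 Introduction

Two-page book embeddings with a fixed vertex order model two-layer wire routing [17], RNA structures with pseudoknots [11], and circular graph layouts with edges inside and outside the circle [13]. One can test in polynomial time whether all edges of an ordered graph fit on two pages. If they do not, the natural task is to keep as many edges as possible. The crossings between edges define a circle graph, and the task is to find a maximum bipartite induced subgraph of it.

For one page the problem is solvable in polynomial time [10, 20]. For two pages it is NP-hard [17, 8]. Filling one page optimally and then the other gives ratio $3/4$, as shown by Cong, Hossain, and Sherwani [7]. To our knowledge no better ratio has been obtained since. Recent work by Agrawal et al. [2] gives exact exponential and parameterized algorithms.

Klute and Nöllenburg [13] extended the one-page algorithm to allow $k$ crossings per edge. A subproblem of their dynamic program consists of an interval of the spine and an explicit record of the at most $k$ selected edges that reach out of it. For fixed $k$ there are polynomially many such records. We carry this idea over to two pages. The difficulty is that an edge on one page may interleave with arbitrarily many edges on the other, so no bound on the records is given in advance.

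**Contribution.** We show that a bound can be enforced at a small loss, provided that a subproblem may consist of several intervals (Section 3). This gives a deterministic $(1-\varepsilon)$-approximation for maximum-weight two-page subgraphs, and hence for maximum-weight bipartite induced subgraphs of circle graphs (Section 4.1). The running time is $n^{2^{O(\varepsilon^{-2}\log(1/\varepsilon))}}$. Since the unweighted problem is NP-hard, there is no fully polynomial scheme unless P = NP.

In Section 4.2 we apply the same method to the longest arc-preserving common subsequence problem for nested arcs, which is used to compare RNA molecules. This problem is NP-hard [14] and has a $1/2$-approximation [12]. Lin et al. [14] gave approximation schemes for the cases in which matched positions must lie in the same short fragment or near the diagonal. We obtain a scheme without such restrictions.

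A two-page embedding together with its spine is planar. However, Baker's technique [4] would delete spine edges, and the vertex order cannot be deleted. Recursive separators in the style of Adamaszek and Wiese [1] lose some weight on each of logarithmically many levels. We instead process chains of nested edges from heavy to light. Light chains are cheap to cut. A few heavy chains can create large treewidth only by running side by side many times, and we prevent this in advance by a coloring argument.

Several ingredients are borrowed. We use long-path decompositions of trees [5], shifting [4], the random window-minimum rule from document fingerprinting [18], and the grid argument of bidimensionality [9]. Our coloring is in the spirit of polychromatic colorings of dynamic point sets [3]. Dynamic programming over several intervals is familiar from RNA folding [15].

## 2 Preliminaries

### 2.1 Problem transformation

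We place the *positions* $[n]=\{1,\dots,n\}$ on the $x$-axis. A *chord* is a pair of positions $a<b$, and its *span* is the real interval $[a,b]$. Chords with spans $[a,b]$ and $[c,d]$ *cross* if $a<c<b<d$ or $c<a<d<b$.

A *layout* is a set of chords with pairwise distinct endpoints, each assigned to the upper or the lower *page*, such that no two chords on the same page cross. We draw chords as semicircles in the corresponding half-plane.

**Problem 1 (Max-Weight Layout).** Given $n$ and a set of candidate chords with nonnegative weights, find a layout of maximum weight that consists of candidates.

Candidates may share endpoints, but selected chords may not. With bases as positions, Problem 1 asks for a best bi-secondary structure [11] under arbitrary scores for base pairs.

**Lemma 1.** *Finding a maximum-weight two-page subgraph of an ordered graph, and finding a maximum-weight bipartite induced subgraph of a circle graph, are special cases of Problem 1.*

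*Proof.* For a circle graph, compute a chord diagram with distinct endpoints [19] and cut the circle open. Independent sets are then exactly the crossing-free sets of chords.

For an ordered graph, replace each vertex by one position per incident edge. List first the edges going left, from shortest to longest, and then those going right, from longest to shortest. Two edges cross afterwards if and only if they crossed before. ∎

### 2.2 Decompositions

For a layout $Z$, let $G(Z)$ be the plane graph on $[n]$ whose edges are the chords of $Z$ and the *spine edges* $\{i,i+1\}$. Its maximum degree is at most three.

A *decomposition* of a graph splits the vertex set recursively into two nonempty parts until only single vertices remain. Its *width* is the maximum number of edges leaving any set that occurs. The minimum width is known as the carving width. For graphs of maximum degree at most four, carving width and treewidth are within constant factors of each other [6].

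We need the following standard consequence of the planar grid theorem, which states that a planar graph with no $g\times g$ grid minor has treewidth $O(g)$ [16].

**Lemma 2.** *There is a constant $c$ with the following property. Let $q,\ell\ge1$, and let $G$ be a plane graph of maximum degree three with no decomposition of width at most $cq\sqrt\ell$. Then for any $\ell$ points in the plane, $G$ has $q$ disjoint cycles that bound nested closed discs containing none of these points.*

*Proof.* For large $c$, the graph contains a subdivided wall with $\ell+2$ subwalls, each having at least $q$ concentric layers, that bound pairwise disjoint closed discs on the sphere. One of these discs avoids the $\ell$ points and the point at infinity. Take $q$ layers of that subwall. ∎

## 3 Reducing the width of a layout

In this section we prove the following theorem. Its construction is used only in the analysis of the algorithms.

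**Theorem 3.** *For every integer $m\ge2$ there is a number $k=2^{O(m^2\log m)}$ such that every layout with nonnegative chord weights of total $W$ has a subset $Z$ of weight at least $(1-103/m)W$ for which $G(Z)$ has a decomposition of width at most $k$.*

We fix the layout, discard its chords of weight zero, and set
$$D=(3m)^m,\qquad \rho=mD .$$

### 3.1 Notation and definitions

**Rainbows and bands.** Within a set of chords, the *children* of a chord $e$ are the outermost chords of the same page that are nested in $e$. The *height* of $e$ is the maximum weight of a set of pairwise nested chords on its page with outermost chord $e$.

Link every chord of the layout that has children to one child of maximum height. This partitions the layout into nested chains, which we call *rainbows*. The part of a rainbow from $e$ inward has weight equal to the height of $e$, and the innermost chord of a rainbow has no children.

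A rainbow $P$ has *class* $j\in\mathbb Z$ if $\rho^{-j-1}<w(P)\le\rho^{-j}$. We delete all rainbows whose class lies in one residue class modulo $m$, chosen so that the deleted weight is at most $W/m$.

The remaining classes form runs of $m-1$ consecutive integers, which we call *bands*. We number them consecutively $1,\dots,\beta$, from the band of the heaviest remaining rainbow to that of the lightest. A chord belongs to the band of its rainbow. Let $T_b$ be the upper end of the weight range of band $b$. Then $T_{b+1}=T_b/\rho^m$, and every rainbow $P$ of band $b$ satisfies
$$\rho\,T_{b+1}<w(P)\le T_b .$$
Let $N_b$ be the number of rainbows in bands $1,\dots,b$.

**Lemma 4.**

*(a) For every real $x$, the chords of bands $b,b+1,\dots$ whose spans contain $x$ weigh at most $2T_b$ in total.*

*(b) $\sum_b N_bT_{b+1}\le 2W/\rho$ and $\sum_b N_bT_b\le2\rho^{m-1}W$.*

*Proof.* (a) On each page these chords are nested. Their weight is at most the height of the outermost one, which is at most $T_b$.

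(b) A rainbow $P$ of band $a$ contributes at most $\sum_{b\ge a}T_{b+1}\le 2T_{a+1}\le 2w(P)/\rho$ to the first sum. The second sum is $\rho^m$ times the first. ∎

**Strands.** A set $B$ of chords is *admissible* if, with each chord, it contains all chords of the same rainbow nested in it. A *strand* of $B$ is a maximal sequence $e_1,\dots,e_r$ in which $e_{i+1}$ is the only child of $e_i$ in $B$. The strands partition $B$, and by admissibility each strand lies within one rainbow.

Let $e_i$ have span $[u_i,v_i]$. The intervals $[u_1,u_r]$ and $[v_r,v_1]$ are the *sides* of the strand, and $u_1,u_r,v_r,v_1$ are its *singular points*. A side contains no endpoint of another strand's chord on the same page. In particular, sides on the same page are pairwise disjoint.

The last chord of a strand has no child or at least two children in $B$. A childless chord is innermost in its rainbow, and a forest has fewer branching nodes than leaves. Hence, if $B$ meets $N$ rainbows, it has at most $2N$ strands and at most $8N$ singular points.

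**Trajectories and strips.** The *reflection* of a strand is the involution that exchanges its two sides, maps each $u_i$ to $v_i$, and is linear in between. A *step* leads from a point of a side to its reflection. We draw it as a semicircle on the page of the strand. Every chord of $B$ is a step, and two steps on the same page either coincide as curves or are disjoint.

A *trajectory* is a sequence of consecutive steps whose pages alternate. It is determined by its starting point, first page, and length. Its reversal is again a trajectory.

A *strip* of length $r$ is a sequence of closed intervals $J_0,\dots,J_r$ of positive length, together with alternating pages, such that $J_{i-1}$ lies in a side of a strand on the $i$-th page and $J_i$ is its reflection. This strand is the $i$-th *letter* of the strip. Thus a strip is a family of parallel trajectories. A *window* is a consecutive part of a strip, and its *latest* band is the largest band number among its letters. A strip is *embedded* if $J_0,\dots,J_r$ are pairwise disjoint.

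### 3.2 Properties of strips

We now delete chords in three ways. The goal is that every embedded strip of length $D$ can be traversed from one end of $J_0$ to the other while crossing few remaining chords.

**Trimming.** We define admissible sets $\emptyset=B_0\subseteq B_1\subseteq\dots\subseteq B_\beta$. Given $B_{b-1}$, call a point *critical* if a trajectory of $B_{b-1}$ with at most $D$ steps, possibly none, leads from it to a singular point of $B_{b-1}$. Obtain $B_b$ by adding to $B_{b-1}$ all chords of band $b$ whose spans contain no critical point. Delete the other chords of band $b$.

Adding a band can only break existing strands into shorter ones, and it does not change their reflections. Therefore singular points remain singular. Moreover, for $a\le b$:

> (∗) A trajectory or strip of $B_b$ that uses only bands up to $a$ is also a trajectory or strip of $B_a$, and it uses the same rainbows there.

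**Lemma 5.** *Trimming deletes weight at most $96W/m$. Moreover, let $I$ be the span of a chord of band $b$ in $B_b$, and fix a page. From any point of $I$, follow the trajectory of $B_{b-1}$ starting on that page for $D$ steps, or until it cannot be continued. The sequence of rainbows used does not depend on the point.*

*Proof.* By reversing trajectories, we see that each singular point accounts for at most $2D+1\le3D$ critical points. By Lemma 4, the deleted weight is at most
$$\sum_b 3D\cdot 8N_{b-1}\cdot2T_b\le 96DW/\rho=96W/m .$$

Suppose that the first $j<D$ steps map $I$ to an interval. This interval contains no singular point, because $I$ contains no critical point. So on the next page it lies within a single side or is disjoint from all sides. The claim follows by induction on $j$. ∎

**Coloring.** We color the rainbows that meet $B_\beta$ with $m$ colors, band by band. Let $P$ be such a rainbow of band $b$, and let $I$ be the span of its outermost chord in $B_b$. The *context* of $P$ is the sequence of rainbows given by Lemma 5 for $I$ and the page opposite to $P$. These rainbows are already colored.

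If some color is missing from the context, give $P$ such a color. Otherwise give it the color whose first occurrence in the context is last. In both cases:

> (∗∗) A prefix of the context of $P$ either contains all $m$ colors or does not contain the color of $P$.

We delete a lightest color class, at a cost of at most $W/m$. The sets $B_b$, and all notions derived from them, stay as they were defined before this deletion and the next one.

**Lemma 6.** *Every strip of length $D$ in any $B_b$ either has letters of all $m$ colors, or has a window with at least $3m$ letters from that window's latest band.*

*Proof.* Assume that there is no such window. We show by induction on $j\le m$ that every window with at least $(3m)^j-1$ letters has at least $j$ colors. This is trivial for $j\le1$.

For $j\ge2$, let $a$ be the latest band of the window. At most $3m-1$ letters belong to band $a$. They divide the other letters into at most $3m$ stretches, one of which has at least $(3m)^{j-1}-1$ letters. By induction, this stretch has at least $j-1$ colors.

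The stretch is adjacent to a letter from some rainbow $P$ of band $a$. Read it in the direction away from that letter. It starts within the span of the outermost chord of $P$ in $B_a$, on the page opposite to $P$. By (∗) it is a strip of $B_{a-1}$, so its rainbows form a prefix of the context of $P$. By (∗∗), either it has all $m$ colors, or $P$ supplies a new one. ∎

**Thinning.** It remains to handle windows with many letters from their latest band. Fix a band $a$ and consider the strands of $B_a$ that belong to band $a$.

A *run* is a nonempty sequence of consecutive chords of such a strand. Its sides are defined as for strands. A step *passes through* the run if it lies on the run's page and starts in one of its sides. A run is *free* if no trajectory of $B_a$ with at most $m$ steps in band $a$ passes through it twice. Subruns of free runs are free.

Partition each of these strands into *blocks*, from the outside inward. The next block is the longest free run starting at the first unassigned chord. If there is no such run, the block is that chord alone.

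Order all blocks uniformly at random. We *mark* a chord $e$ of band $a$ if it is a step of some trajectory of $B_a$ such that

- the trajectory has exactly $m$ steps in band $a$,
- each of these steps passes through a free block, and
- the block of $e$ is the first of these blocks in the random order.

These $m$ blocks are distinct because they are free. So if $e$ is marked, then in one of the two directions along its trajectory, the next $\lceil(m-1)/2\rceil$ steps in band $a$ pass through distinct blocks that all come after the block of $e$. The probability of this is at most $2/(\lceil(m-1)/2\rceil+1)\le4/m$.

We do this for every band, fix orders for which the marked chords weigh at most $4W/m$, and delete those chords. Let $Z_0$ be the set of chords that have survived all deletions so far. Then
$$w(Z_0)\ge(1-102/m)W. \tag{1}$$

Given a strip of $B_b$, call an interval $J\subseteq J_0$ *clear* if, for some $i$, the interior of its image in $J_{i-1}$ contains no endpoint of a chord of $Z_0\cap B_b$ on the $i$-th page.

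**Lemma 7.** *For every embedded strip $J_0,\dots,J_D$ of $B_b$, the interval $J_0$ can be cut into at most $4m+1$ clear intervals.*

*Proof.* If a letter has the deleted color, then $J_0$ itself is clear. Otherwise Lemma 6 gives a window with at least $3m$ letters from its latest band $a$. By (∗), this window is a strip of $B_a$. Take $3m$ successive letters of band $a$ in it, and call the middle $m$ of them *central*.

Let letter $i$ be central, and let $E_i$ consist of its chords with an endpoint in $J_{i-1}$. If $E_i$ is empty, then $J_0$ is clear. Otherwise $E_i$ is a run whose sides lie in $J_{i-1}\cup J_i$. We claim that it is free.

Suppose that a trajectory of $B_a$ with at most $m$ steps in band $a$ passes through $E_i$ twice. From its first pass to its second, it follows the strip forward or backward. It cannot leave the window, which has $m$ letters of band $a$ on either side of the central ones. So the second pass is at a letter $i'\neq i$ on the same page, and $|i'-i|\ge2$. Then $J_{i'-1}\cup J_{i'}$ meets $J_{i-1}\cup J_i$, which is impossible in an embedded strip.

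Since $E_i$ is free, the block containing its first chord is free. If another block starts within $E_i$, that block is also free and covers the rest of $E_i$. Hence $E_i$ is divided among at most two blocks, both free. Cut $J_{i-1}$ at the first and last chord endpoint of each of these two parts, and transfer the cut points to $J_0$. All central letters together produce at most $4m$ cut points.

Let $J$ be one of the resulting intervals. At each central letter, its image either lies in a side of a free block, or has no endpoint of a chord of $B_b$ on that page in its interior. If the second case ever occurs, $J$ is clear.

Otherwise all trajectories starting in $J$ pass through the same $m$ free blocks at the central letters. Consider the letter whose block is first in the random order. Every chord of this letter with an endpoint in the image of $J$ is marked, so again $J$ is clear. ∎

### 3.3 Sets with few singular points

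We next show that large width requires many singular points. Set
$$h=2D(4m+1)+2,\qquad q=h+D+1 .$$

**Lemma 8.** *Let $X\subseteq[n]$ be nonempty, and let $Z\subseteq Z_0\cap B_b$ consist of chords with both endpoints in $X$. Suppose that the number of singular points of $B_b$ in $X$, plus the number of spine edges leaving $X$, is at most $\ell$, where $\ell\ge1$. Then $G(Z)$ has a decomposition of width at most $cq\sqrt\ell$.*

*Proof.* Suppose not. Apply Lemma 2 to the singular points in $X$ and one position from each maximal interval of $[n]\setminus X$. There are at most $\ell$ such points. We obtain disjoint cycles $C_1,\dots,C_q$ bounding closed discs $\Delta_1\subset\dots\subset\Delta_q$ that avoid them.

A maximal interval of $[n]\setminus X$ is a path of vertices of degree at most two, so it lies entirely inside or entirely outside $\Delta_q$. Hence $\Delta_q$ contains no singular point of $B_b$ at all.

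Define the *depth* $d(z)$ of a point $z$ as the number of discs $\Delta_j$ that do not contain it. If the interior of a curve avoids $G(Z)$, or if the curve is an edge of $G(Z)$, then the depths of any two of its points differ by at most one. This applies to every step of $B_b$.

*Constructing a strip.* We first show that every point $z$ of the axis with $d(z)\le q-2$ lies in a side on each of the two pages.

Otherwise, consider the page on which it does not. The chords of $B_b$ divide this half-plane into faces, and $z$ lies on the boundary of one of them. If the face is bounded, its outer chord has no child or several children, so the endpoints of that chord are singular. Thus a curve within the face joins $z$ to a singular point or, if the face is unbounded, to an arbitrarily distant point. The end of this curve has depth at most $q-1$ and lies in $\Delta_q$, a contradiction.

Now start at a vertex $x$ of $C_1$ and move right along the axis to the first point $y$ of $C_h$. Let $J_0=[x,y]$. Then $d(x)=0$, $d(y)=h-1$, and all points of $J_0$ have depth at most $h-1$.

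An interval of depth at most $q-2$ is covered by sides on each page and contains no singular point, so it lies in a single side. We can therefore reflect $J_0$ repeatedly on alternating pages. The $i$-th image has depth at most $h-1+i$, which is at most $q-2$ for $i\le D$. This gives a strip $J_0,\dots,J_D$, all of whose steps lie in $\Delta_q$.

*The strip is embedded.* Otherwise one of its trajectories visits some $J_i$ twice. Take two successive visits. The steps between them, together with the possibly degenerate segment $\sigma\subseteq J_i$ joining the two points, form a closed curve in $\Delta_q$. This curve is simple, because a trajectory can repeat a point only after returning to its start. Let $\Omega\subseteq\Delta_q$ be its interior.

We claim that $\Omega$ contains the open half-disc bounded by one of these steps and the axis. The axis cuts $\Omega$ into pieces, each contained in a half-plane, and their adjacencies form a tree. If there is only one piece, the curve has only one step and the claim holds. Otherwise the tree has two leaves, and one of them does not have $\sigma$ as a boundary segment. That piece is bounded by one interval of the axis and by consecutive steps. Since pages alternate, there is only one such step, which proves the claim.

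The span of a step contains the innermost chord of its strand, whose endpoints are singular. Hence $\Delta_q$ contains a singular point, a contradiction.

*Crossing the strip.* By Lemma 7, $J_0$ consists of at most $4m+1$ clear intervals. Let $[u,v]$ be one of them, and let letter $i$ witness that it is clear. The images of $u$ and $v$ in $J_{i-1}$ can be joined by a curve that runs beside the axis on the $i$-th page and whose interior avoids $G(Z)$. Each image is $i-1$ steps from its starting point. Therefore
$$|d(u)-d(v)|\le2(i-1)+1\le2D .$$
Summing over the intervals gives $h-1\le2D(4m+1)$, contrary to the choice of $h$. ∎

### 3.4 Constructing the decomposition

*Proof of Theorem 3.* Choose an integer $K=O((qm\rho^m)^2)$ so large that
$$s:=\big\lceil cq\sqrt{K+1}\,\big\rceil\le \frac{K}{192\,m\rho^{m-1}} .$$
Then $K=2^{O(m^2\log m)}$ and $s\le K/6-1$.

We maintain a set $Z\subseteq Z_0$, a partition of $[n]$ into *regions*, and a set of positions carrying *tokens*. Initially $Z=Z_0$, there is one region, and there are no tokens. The *load* of a region is the number of its tokens plus the number of edges of $G(Z)$ leaving it.

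We process the bands in order. In round $b$ we put tokens, one at a time, on the singular points of $B_b$ that do not yet have one. Between these insertions we maintain two invariants:

1. Every region has load at most $K$.
2. No chord of $Z$ in band $b$ or later has a span containing a spine edge between different regions.

Suppose an insertion raises the load of a region $X$ to $K+1$. All singular points of $B_{b-1}$ already carry tokens. By Lemma 8, the graph induced on $X$ by the spine edges and the chords of $Z\cap B_{b-1}$ has a decomposition of width at most $s$.

Each position of $X$ contributes at most four to the load. Descend in the decomposition, always to the part with the larger contribution, until the contribution is at most $2(K+1)/3$. It is then still more than $(K+1)/3$. This gives a partition $X=X_1\cup X_2$ in which each part contributes at most $2(K+1)/3$ and at most $s$ edges of the induced graph join the two parts.

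We replace $X$ by $X_1$ and $X_2$. We also delete from $Z$ every chord of band $b$ or later whose span contains a spine edge between $X_1$ and $X_2$. By Lemma 4(a), this costs at most $2sT_b$, and it restores the second invariant. In particular, no chord of these bands joins different regions. Each new region therefore has load at most
$$2(K+1)/3+s\le5K/6 .$$

To count the splits, consider the sum of $\max\{0,\text{load}-5K/6\}$ over all regions. It starts at zero, grows by at most one per token, and drops by at least $K/6$ per split. At most $8N_b$ tokens have been placed by the end of round $b$, so this round has at most $48N_b/K$ splits. By Lemma 4(b), all splits together delete weight at most
$$\sum_b\frac{48N_b}{K}\cdot2sT_b\le\frac{192\,s\,\rho^{m-1}}{K}\,W\le\frac Wm .$$
Together with (1), this gives $w(Z)\ge(1-103/m)W$.

At the end, all singular points of $B_\beta$ carry tokens. By Lemma 8, the subgraph of $G(Z)$ induced on each final region has a decomposition of width at most $s$. Append these decompositions to the tree of splits. At most $K$ edges leave any region that ever existed, so we obtain a decomposition of $G(Z)$ of width at most $K+s$. ∎

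## 4 Algorithms

### 4.1 An algorithm for Max-Weight Layout

Fix $k\ge1$. A set $X\subseteq[n]$ is *simple* if at most $k$ spine edges leave it. There are $n^{O(k)}$ simple sets, and each consists of at most $k$ maximal intervals.

A *partial solution* on $X$ is a set $A$ of candidates with assigned pages such that

- every chord of $A$ has an endpoint in $X$, and at most $k$ of them leave $X$;
- no position of $X$ is an endpoint of two chords of $A$;
- no two chords of $A$ on the same page cross.

Its *value* is the weight of the chords whose left endpoint lies in $X$. Its *signature* has two components. The first lists the chords leaving $X$ with their pages, and plays the role of the boundary records in [13]. The second records, for each page and each pair of distinct maximal intervals of $X$, whether a chord of $A$ on that page joins them. Each $X$ has $2^{O(k^2)}n^{O(k)}$ signatures.

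Let $X$ be the disjoint union of $X_1$ and $X_2$, where all three sets are simple. Partial solutions $A_1$ on $X_1$ and $A_2$ on $X_2$ *agree* if they contain the same chords between $X_1$ and $X_2$, on the same pages.

**Lemma 9.** *The signatures of $A_1$ and $A_2$ determine whether they agree. If they agree, the signatures also determine whether $A_1\cup A_2$ is a partial solution on $X$ and, if so, its signature. Its value is the sum of the two values.*

*Proof.* The chords between $X_1$ and $X_2$, and those leaving $X$, are listed in the signatures. Agreement ensures that $A_i$ contains every chord of the union with an endpoint in $X_i$. Thus no position of $X$ is used twice, and the values add up.

A new crossing must involve chords $e\in A_1\setminus A_2$ and $f\in A_2\setminus A_1$. Then $e$ has no endpoint in $X_2$, and $f$ has none in $X_1$. If $e$ leaves $X_1$, it is listed explicitly. Otherwise, whether it crosses $f$ depends only on the maximal intervals of $X_1$ that contain its endpoints, and there is no crossing if these intervals coincide. The same holds for $f$, so the signatures determine whether a crossing exists.

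Finally, each maximal interval of $X_i$ lies in a maximal interval of $X$. This determines the second component of the new signature. ∎

The algorithm processes the simple sets in order of size. For each set and signature, it stores a best partial solution found so far. For a single position, it tries the empty set and every incident candidate on either page. For a larger set, it tries every partition into two simple sets and every agreeing pair of stored solutions, and keeps the union if it is a partial solution. It returns the best solution stored for $[n]$.

**Theorem 10.** *For every $\varepsilon\in(0,1/2)$, Max-Weight Layout has a deterministic $(1-\varepsilon)$-approximation using $n^{2^{O(\varepsilon^{-2}\log(1/\varepsilon))}}$ arithmetic operations. In particular, there is a PTAS for maximum-weight two-page subgraphs of ordered graphs and for maximum-weight bipartite induced subgraphs of circle graphs.*

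*Proof.* Run the algorithm with the value $k$ that Theorem 3 provides for $m=\lceil103/\varepsilon\rceil$. It takes $2^{O(k^2)}n^{O(k)}$ operations, and its output is a layout.

Theorem 3, applied to an optimal layout, gives a layout $Z$ of weight at least $(1-\varepsilon)\mathrm{OPT}$ and a decomposition of $G(Z)$ of width at most $k$. Every set $X$ in this decomposition is simple, and the chords of $Z$ with an endpoint in $X$ form a partial solution on $X$. By Lemma 9 and induction along the decomposition, the algorithm stores a solution with the same signature and at least the same value. For $X=[n]$ this value is $w(Z)$. The last statement follows from Lemma 1. ∎

### 4.2 An algorithm for arc-preserving subsequences

A string with *nested arcs* is a string together with a set of chords on its positions, called arcs, that neither cross nor share endpoints.

**Problem 2 (LAPCS(nested, nested)).** Given two strings $S$ and $S'$ with nested arcs, find a largest set $M$ of pairs $(i,j)$ with $S_i=S'_j$ that is strictly increasing in both coordinates and has the following property. For all $(i,j),(i',j')\in M$, the pair $\{i,i'\}$ is an arc of $S$ if and only if $\{j,j'\}$ is an arc of $S'$.

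We represent a solution by an *alignment*, a monotone lattice path from $(0,0)$ to $(|S|,|S'|)$. A horizontal or vertical *move* skips one position, and a diagonal move matches two. Every position of either string belongs to exactly one move.

**Theorem 11.** *LAPCS(nested, nested) has a PTAS.*

*Proof.* We first show that some near-optimal alignment has small width. Take an alignment for an optimal solution $M$ and list the positions of both strings in the order of their moves. Put the arcs of $S$ on the upper page and those of $S'$ on the lower page. This is a layout. Weight each arc by its number of matched endpoints, so that the total weight is at most $2|M|$.

Theorem 3 with $m=\lceil206/\varepsilon\rceil$ gives a set $Z$ that omits weight at most $\varepsilon|M|$. Remove from $M$ every pair containing an endpoint of an arc outside $Z$, and replace its diagonal move by two skips in the listed order. The result is a solution $M'$ with $|M'|\ge(1-\varepsilon)|M|$ in which every arc with a matched endpoint belongs to $Z$.

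In $G(Z)$, contract the spine edge between the two positions of each remaining diagonal move. The resulting graph has the moves as vertices and maximum degree at most four. Contraction does not increase treewidth, so this graph has a decomposition of width $k'$, where $k'$ depends only on $\varepsilon$.

We now describe the dynamic program. A *state* consists of two parts:

- At most $k'$ lattice boxes, ordered along both coordinates. They represent subpaths of an alignment and determine the set $Y$ of positions covered.
- At most $k'$ *active* arcs with exactly one endpoint in $Y$. Each has a label that gives, for both its endpoints, a partner or the value "unmatched". If both endpoints have partners, these must form an arc of the other string.

There are $(|S|+|S'|)^{O(k')}$ states. A base state consists of a single move, where a diagonal move must match equal letters. Its labels must agree with the move, and every arc at a matched position must be active.

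Two states can be combined if their boxes together are ordered along both coordinates, and every arc joining their position sets is either inactive in both or active in both with the same label. To form the new state, concatenate boxes whenever one ends where the next begins, and keep the active arcs that still leave the covered set. The result must again be a state. Processing states by increasing $|Y|$, we compute for each the maximum number of diagonal moves in a derivation from base states.

A derivation of the full box assembles an alignment. An arc with a matched endpoint is active at that endpoint. By the combination rule, it is then active with the same label at its other endpoint. The label therefore describes the alignment correctly, and the arc condition holds.

Conversely, consider the decomposition of width $k'$ found above. Each of its sets defines a state whose active arcs are the arcs of $Z$ leaving the set, labeled according to $M'$. These states form a derivation of value $|M'|$. ∎

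## 5 Open questions

Our schemes determine the approximability of both problems, but they are far from practical. Can the width in Theorem 3 be made polynomial in $m$, and is there a scheme with running time $f(\varepsilon)\,n^{O(1)}$? The method does not extend directly to three pages, since bounded-degree expanders with three-page book embeddings exist [21]. We do not know whether the three-page problem is APX-hard. Our guarantee also concerns the weight that is kept, and it leaves open how well the minimum deleted weight can be approximated. Finally, it would be interesting to combine our result with the setting of [13] and allow a fixed number of crossings per edge on both pages.

## References

[1] A. Adamaszek and A. Wiese. Approximation schemes for maximum weight independent set of rectangles. FOCS 2013.

[2] A. Agrawal, S. Cabello, M. Kaufmann, S. Saurabh, R. Sharma, Y. Uno, and A. Wolff. Eliminating crossings in ordered graphs. SWAT 2024. arXiv:2404.09771.

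[3] A. Asinowski et al. Coloring hypergraphs induced by dynamic point sets and bottomless rectangles. WADS 2013.

[4] B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41, 1994.

[5] M. A. Bender and M. Farach-Colton. The level ancestor problem simplified. *Theoret. Comput. Sci.* 321, 2004.

[6] D. Bienstock. On embedding graphs in trees. *J. Combin. Theory Ser. B* 49, 1990.

[7] J. Cong, M. Hossain, and N. A. Sherwani. A provably good multilayer topological planar routing algorithm in IC layout designs. *IEEE Trans. CAD* 12, 1993.

[8] J. Cong and C. L. Liu. On the $k$-layer planar subset and topological via minimization problems. *IEEE Trans. CAD* 10, 1991.

[9] E. D. Demaine, F. V. Fomin, M. Hajiaghayi, and D. M. Thilikos. Subexponential parameterized algorithms on bounded-genus graphs and $H$-minor-free graphs. *J. ACM* 52, 2005.

[10] F. Gavril. Algorithms for a maximum clique and a maximum independent set of a circle graph. *Networks* 3, 1973.

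[11] C. Haslinger and P. F. Stadler. RNA structures with pseudo-knots: graph-theoretical, combinatorial, and statistical properties. *Bull. Math. Biol.* 61, 1999.

[12] T. Jiang, G. Lin, B. Ma, and K. Zhang. The longest common subsequence problem for arc-annotated sequences. *J. Discrete Algorithms* 2, 2004.

[13] F. Klute and M. Nöllenburg. Minimizing crossings in constrained two-sided circular graph layouts. SoCG 2018. arXiv:1803.05705.

[14] G. Lin, Z.-Z. Chen, T. Jiang, and J. Wen. The longest common subsequence problem for sequences with nested arc annotations. *J. Comput. Syst. Sci.* 65, 2002.

[15] E. Rivas and S. R. Eddy. A dynamic programming algorithm for RNA structure prediction including pseudoknots. *J. Mol. Biol.* 285, 1999.

[16] N. Robertson, P. Seymour, and R. Thomas. Quickly excluding a planar graph. *J. Combin. Theory Ser. B* 62, 1994.

[17] M. Sarrafzadeh and D. T. Lee. A new approach to topological via minimization. *IEEE Trans. CAD* 8, 1989.

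[18] S. Schleimer, D. S. Wilkerson, and A. Aiken. Winnowing: local algorithms for document fingerprinting. SIGMOD 2003.

[19] J. Spinrad. Recognition of circle graphs. *J. Algorithms* 16, 1994.

[20] G. Valiente. A new simple algorithm for the maximum-weight independent set problem on circle graphs. ISAAC 2003.

[21] V. Dujmović, A. Sidiropoulos, and D. R. Wood. Layouts of expander graphs. *Chicago J. Theoret. Comput. Sci.*, 2016.
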